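\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\IRS}{\mathrm{IRS}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{The subgroups of amenable permutation stable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every countable residually finite amenable group embeds in a $2$-generated amenable group which is both permutation stable and Hilbert--Schmidt stable. Residual finiteness is necessary. We also construct continuum many $2$-generated torsion-free groups with both stability properties which are solvable of derived length three, the least possible length.
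\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Equip the symmetric group $\Sym(k)$ with the normalized Hamming distance and the unitary group $\mathrm{U}(k)$ with the normalized Hilbert--Schmidt distance. Both metrics are denoted by $d$. A sequence of maps $f_n$ from a group $G$ to $\Sym(k_n)$, or to $\mathrm{U}(k_n)$, is an \emph{almost-homomorphism} if
$$ d\big(f_n(gh),\, f_n(g)f_n(h)\big) \to 0 \qquad \text{for all } g,h \in G.$$

\begin{definition}
A finitely generated group $G$ is \emph{permutation stable} if for every almost-homomorphism $f_n : G \to \Sym(k_n)$ there are homomorphisms $f'_n : G \to \Sym(k_n)$ with $d(f_n(g),f'_n(g)) \to 0$ for all $g \in G$. It is \emph{Hilbert--Schmidt stable} if the same holds for unitary groups.
\end{definition}

For amenable groups these are properties of invariant random subgroups and of traces, respectively. An invariant random subgroup is \emph{co-sofic} if it is a weak-$*$ limit of invariant random subgroups supported on finite index subgroups. We call a trace \emph{approximable} if it is a pointwise limit of normalized traces of finite-dimensional unitary representations.

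\begin{theorem}
\label{thm:criteria}
Let $G$ be a finitely generated amenable group.
\begin{enumerate}
\item \textup{(Becker--Lubotzky--Thom \cite{BLT})} $G$ is permutation stable if and only if all of its invariant random subgroups are co-sofic.
\item \textup{(Hadwin--Shulman \cite[Theorem 4]{HS})} $G$ is Hilbert--Schmidt stable if and only if all of its traces are approximable.
\end{enumerate}
\end{theorem}

Levit and Lubotzky \cite{LL} used the first criterion to obtain uncountably many $2$-generated permutation stable groups, namely the groups of B.H. Neumann \cite{Neu}. Further families have been found since then: certain branch groups by Zheng \cite{Zheng}, generalized Neumann groups by Bradford \cite{Bradford}, and diagonal products of the groups $\mathrm{PSL}_n(\mathbb{F}_q)$ by Atar and Levit \cite{AL}. Uncountable families of Hilbert--Schmidt stable groups, including Neumann's, are due to Dogon, Levit and Vigdorovich \cite{DLV}.

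In the other direction, a finitely generated amenable group with either property is residually finite, while some residually finite solvable groups are not permutation stable \cite{BLT}. Our main result says that at the level of subgroups there is no obstruction other than residual finiteness.

\begin{theorem}
\label{thm:main}
The following are equivalent for a group $\Gamma$.
\begin{enumerate}
\item $\Gamma$ is countable, amenable and residually finite.
\item $\Gamma$ embeds in a finitely generated amenable permutation stable group.
\item $\Gamma$ embeds in a finitely generated amenable Hilbert--Schmidt stable group.
\item $\Gamma$ embeds in continuum many pairwise non-isomorphic $2$-generated amenable groups, each of which is both permutation stable and Hilbert--Schmidt stable.
\end{enumerate}
\end{theorem}

The main theorem of \cite{LL} follows from the case of the trivial group $\Gamma$. The underlying statement about invariant random subgroups does not need amenability.

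\begin{theorem}
\label{thm:IRS}
Every countable residually finite group $\Gamma$ embeds in a $2$-generated residually finite group $G$ all of whose invariant random subgroups are co-sofic and all of whose traces are approximable. If $\Gamma$ is amenable then $G$ can be taken to be amenable.
\end{theorem}

The group $G$ is a subgroup of a product of finite alternating groups. It is a variant of the telescope groups of Kionke and Schesler \cite{KS}, who used them to embed finitely generated residually finite amenable groups in simple amenable groups. We construct finite subgroups $L_n \le G$ and retractions $r_n : G \to L_n$, and prove that for each $g \in G$ the elements $g$ and $r_n(g)$ become indistinguishable to all invariant random subgroups and all traces, uniformly. No classification is required. For related groups, the principle that a non-trivial invariant random subgroup contains many elements of small support appears in the work of Thomas and Tucker-Drob \cite{TT}, Dudko and Medynets \cite{DM} and Zheng \cite{Zheng}. We prove a quantitative form of it by averaging over alternating subgroups.

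None of the uncountable families of permutation stable groups listed above is solvable. Our second construction improves the theorem of \cite{LL} in this direction.

\begin{theorem}
\label{thm:solvable}
There are continuum many pairwise non-isomorphic $2$-generated torsion-free solvable groups of derived length three which are both permutation stable and Hilbert--Schmidt stable.
\end{theorem}

The derived length is optimal, because there are only countably many finitely generated metabelian groups \cite{Hall54}.

One natural question is left open. We do not know whether every countable residually finite group embeds in a finitely generated \emph{residually finite} permutation stable group. Theorem \ref{thm:IRS} does not decide this, since Theorem \ref{thm:criteria} requires amenability.

\subsection*{Outline of the paper}
In \S\ref{sec:groups} we construct the groups $G$ and study their structure. In \S\ref{sec:retracts} we approximate their invariant random subgroups and traces through the finite retracts $L_n$. The construction takes a finitely generated perfect group as input, and in \S\ref{sec:perfect} we obtain a suitable one from any countable residually finite group. Theorems \ref{thm:main} and \ref{thm:IRS} are deduced in \S\ref{sec:proof}. Theorem \ref{thm:solvable} is proved in \S\ref{sec:solvable}, which is independent of the first construction.

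\vspace{5pt}
\emph{Permutations act on the left, and $[x,y] = xyx^{-1}y^{-1}$.}

\section{The groups}
\label{sec:groups}

Throughout this section and the next, fix a sequence of finite groups $F_k$ and a finitely generated perfect subgroup $\Lambda \le \prod_{k \ge 1} F_k$.

\subsection*{Words and finite retracts}
Let $A = \{0,1,2,3,4\}$ and let $M$ be a large odd integer, to be chosen in Proposition \ref{prop:generation}. Consider the sets of words
$$ X_n = \{0,1,\ldots,5M-1\} \times A^{n-1}, \qquad X = \bigsqcup_{n \ge 1} X_n .$$
The profinite group $\Pi = \prod_n \Alt(X_n)$ acts faithfully on $X$. The \emph{cone} over a subset $D \subset X_n$ is the set of words of length at least $n$ whose prefix of length $n$ lies in $D$.

Each $\sigma \in \Alt(D)$ \emph{induces} an element of $\Pi$, which applies $\sigma$ to the prefix of every word in the cone over $D$ and fixes all other words. Let $S(D) \cong \Alt(D)$ be the group of these elements, and put
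$$ L_n = \langle S(X_1), \ldots, S(X_n) \rangle, \qquad L = \bigcup_n L_n .$$
An element of $L_n$ acts on words of length at least $n$ through their prefixes of length $n$. So the projection $L_n \to \prod_{j \le n} \Alt(X_j)$ is injective. It is also surjective, since $S(X_j)$ maps onto the $j$-th coordinate and is trivial in the earlier ones. We obtain a homomorphism
$$ r_n : \Pi \to L_n $$
taking $g$ to the unique element of $L_n$ that agrees with $g$ on all words of length at most $n$. It is the identity on $L_n$. Note that $L$ contains $\bigoplus_n \Alt(X_n)$.

\subsection*{The generators}
Choose integers $\ell_k \ge 1$ and embeddings $F_k \le \Alt(A^{\ell_k})$. Put $n_1 = 1$, $n_{k+1} = n_k + \ell_k$ and $\cN = \{n_1,n_2,\ldots\}$. Let $B = \Alt(\{1,2\} \times A)$. To each $b \in B$ and each $\lambda = (\lambda_k) \in \prod_k F_k$ we attach the following elements of $L$, called \emph{pieces}.
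\begin{itemize}
\item For $j \ge 1$, the piece $b_j \in S(X_{j+1})$ is induced by the permutation $0^{j-1}v \mapsto 0^{j-1}b(v)$, where $v \in \{1,2\} \times A$. Its \emph{level} is $j+1$.
\item For $k \ge 1$, the piece $\lambda_k \in S(X_{n_{k+1}})$ is induced by the permutation $0^{n_k-1}3v \mapsto 0^{n_k-1}3\lambda_k(v)$, where $v \in A^{\ell_k}$. Its \emph{level} is $n_{k+1}$.
\end{itemize}
The pieces are supported in the pairwise disjoint cones over the sets $0^{j-1}\{1,2\}$ and the words $0^{n_k-1}3$. Taking the product of all the pieces therefore embeds $B \times \prod_k F_k$ in $\Pi$, and we identify this group with its image. Define
$$ \Omega = B \times \Lambda, \qquad G = \langle S(X_1), \Omega \rangle \le \Pi .$$
The group $\Omega$ is finitely generated and perfect, and $G$ is residually finite.

\begin{prop}
\label{prop:generation}
The group $G$ contains $L$, and hence contains $\Lambda \cdot \bigoplus_k F_k$. If $M$ is sufficiently large then $G$ is $2$-generated.
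\end{prop}

\begin{proof}
We have $L_1 \le G$. Suppose that $L_n \le G$. Then $\tilde b = \prod_{j \ge n} b_j$ lies in $G$ for all $b \in B$. It is the product of $b_n$ with an element supported in the cone over $0^n$. Let $\sigma \in S(X_n)$ be induced by the $3$-cycle $(0^n,\, 0^{n-1}3,\, 0^{n-1}4)$. Comparing supports gives
$$ [\tilde b, \sigma \tilde c \sigma^{-1}] = [b,c]_n \qquad \text{for all } b,c \in B.$$
As $B$ is perfect, $G$ contains $S(0^{n-1}\{1,2\}A)$. Conjugating by $S(X_n)$, we see that $G$ contains $S(\{w,w'\}A)$ for all distinct $w,w' \in X_n$. These groups generate $S(X_{n+1})$. So $L \le G$ by induction.

The second claim uses a device of B.H. Neumann and H. Neumann \cite{NN}. The group $P = \langle S(\{0,\ldots,4\}), \Omega \rangle$ is perfect, does not depend on $M$, and is supported in the cone over $\{0,\ldots,4\} \subset X_1$. Let $p_1,\ldots,p_d$ generate $P$ and assume that $M > 2^{d+1}$. Let $a \in S(X_1)$ be induced by the cycle $x \mapsto x+1$, whose length $5M$ is odd. The element $s = a^5$ cyclically permutes $M$ disjoint copies of the above cone, which we number by $\ZZ/M\ZZ$. Put
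$$ q = \prod_{i=1}^d s^{2^i} p_i s^{-2^i}, \qquad q_i = s^{-2^i} q s^{2^i}. $$
Then $q_i$ acts as $p_i$ on copy number $0$ and is supported on the copies numbered $2^k - 2^i$ with $1 \le k \le d$. If $i \ne j$ and $2^k - 2^i \equiv 2^l - 2^j \pmod M$, then $2^k + 2^j = 2^l + 2^i$, which forces $k = i$ and $l=j$. Hence $[q_i,q_j] = [p_i,p_j]$. Moreover, conjugation by $q_i$ acts on $P$ as conjugation by $p_i$. So $\langle a,q \rangle$ contains $[P,P] = P$. As $a$ and $S(\{0,\ldots,4\})$ generate $S(X_1)$, we conclude that $G = \langle a,q\rangle$.
\end{proof}

We fix such an $M$. For $W \subset X_n$, let $G[W]$ denote the subgroup of $G$ consisting of the elements supported in the cone over $W$.

\begin{prop}
\label{prop:remainder}
For each $g \in G$ there is an integer $c \ge 1$ with the following property. For every $n \in \cN$ there is a set $W \subset X_n$ with $|W| \le 4c$ such that $r_n(g)^{-1}g$ is a product of $c$ commutators of elements of $G[W]$.
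\end{prop}

\begin{proof}
Let $y \in \Omega$ and $n \in \cN$. Then $r_n(y)$ is the product of the pieces of $y$ of level at most $n$, and $y^{(n)} = r_n(y)^{-1}y$ is the product of the remaining pieces. Thus $y \mapsto y^{(n)}$ is a homomorphism from $\Omega$ to $G[0^{n-1}\{0,1,2,3\}]$ whose image lies in $\ker r_n$.

Since $\Omega$ is perfect, we may write $g = h_0y_1h_1 \cdots y_ch_c$, where $h_i \in S(X_1)$ and each $y_i$ is a commutator in $\Omega$. Substitute $y_i = r_n(y_i)y_i^{(n)}$ and move all factors from $L_n$ to the left. This expresses $g$ as $r_n(g)$ times a product of $L_n$-conjugates of $y_1^{(n)},\ldots,y_c^{(n)}$. Each of these conjugates is a commutator in $G[W_i]$ for some four-element set $W_i \subset X_n$. Take $W = \bigcup_i W_i$.
\end{proof}

\subsection*{The action on infinite words}
The generators of $G$ act by homeomorphisms on the Cantor set $\partial X$ of infinite words, by the same formulas as on $X$. Every $y \in \Omega$ preserves the cone over $0^n$, so we may define $y|_n$ by $y(0^nv) = 0^n\,y|_n(v)$.

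\begin{lemma}
\label{lem:local}
Let $g \in G$ and $\xi \in \partial X$. For every sufficiently long prefix $w \in X_n$ of $\xi$ there is some $w' \in X_n$ such that one of the following holds.
\begin{enumerate}
\item[(a)] $g(wv) = w'v$ for all finite words $v$.
\item[(b)] $\xi = w0^\infty$, and for some $y \in \Omega$ we have $g(wv) = w'\,y|_n(v)$ for all finite words $v$.
\end{enumerate}
In particular $G$ acts on $\partial X$, by the same formulas with $v$ infinite.
\end{lemma}

\begin{proof}
Both conditions persist when $w$ is replaced by a longer prefix of $\xi$. Elements of $L$ satisfy (a) at every point. An element of $\Omega$ satisfies (b) at $0^\infty$. At any other point it satisfies (a), since it agrees with an element of $L$ on the cone over a long prefix. Finally, the property is preserved under composition. Indeed, (b) takes $w0^\infty$ to $w'0^\infty$, and at a point of the form $w0^\infty$ condition (a) is the case $y = 1$ of (b).
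\end{proof}

\begin{prop}
\label{prop:dichotomy}
If $g \in G$ acts trivially on $\partial X$ then $g \in \bigoplus_n \Alt(X_n)$. Otherwise, the number of points of $X_n$ moved by $g$ tends to infinity with $n$.
\end{prop}

\begin{proof}
Suppose that $g$ acts trivially on $\partial X$. Then always $w' = w$ in Lemma \ref{lem:local}. In case (b), all pieces of $y$ inside the cone over $0^n$ must be trivial, so that $y|_n$ is the identity. Hence every $\xi$ has a prefix whose cone is fixed pointwise by $g$. By compactness, $g$ fixes all sufficiently long words.

Otherwise $g$ moves a non-empty open subset of $\partial X$, and so moves some $\xi$ which does not end in $0^\infty$. Then (a) holds at $\xi$ with $w' \ne w$, and $g$ moves every word in the cone over $w$.
\end{proof}

\subsection*{Amenability}
Call a homeomorphism of $\partial X$ \emph{rigid at} $w \in X_n$ if it has the form $wv \mapsto w'v$ on the cylinder of $w$, for some $w' \in X_n$. It is of \emph{bounded type} if the number of $w \in X_n$ at which it is not rigid is bounded over $n \in \cN$, and all but finitely many points of $\partial X$ have a prefix at which it is rigid. Such homeomorphisms form a group. The following is \cite[Theorem 4.2]{JNS}, applied to the Bratteli diagram with one vertex on each level and edge sets $X_1, A^{\ell_1}, A^{\ell_2},\ldots$.

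\begin{theorem}[Juschenko--Nekrashevych--de la Salle]
\label{thm:JNS}
A group of homeomorphisms of $\partial X$ of bounded type is amenable provided that its group of germs at every point is amenable.
\end{theorem}

Here the group of germs at $\xi$ is the stabilizer of $\xi$ modulo the subgroup of elements acting trivially near $\xi$.

\begin{prop}
\label{prop:amenable}
If $\Lambda$ is amenable then so is $G$.
\end{prop}

\begin{proof}
Elements of $S(X_1)$ are rigid at every word. An element of $\Omega$ is rigid at all but at most four words of $X_n$ for each $n \in \cN$, and at some prefix of every point other than $0^\infty$. So $G$ acts by homeomorphisms of bounded type. By Lemma \ref{lem:local}, the group of germs at a point is trivial unless the point ends in $0^\infty$, in which case it embeds in a quotient of $\Omega$. Therefore the image of $G$ in $\mathrm{Homeo}(\partial X)$ is amenable by Theorem \ref{thm:JNS}. The kernel is locally finite by Proposition \ref{prop:dichotomy}.
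\end{proof}

\section{Invariant random subgroups, traces and finite retracts}
\label{sec:retracts}

\subsection*{Basic notions}
Let $Q$ be a countable group. An \emph{invariant random subgroup} of $Q$ is a random subgroup $H \le Q$ whose distribution is invariant under conjugation. The distributions form a weak-$*$ compact convex set $\IRS(Q)$. If $H_n$ and $H$ are random subgroups on a common probability space and $\PP(g \in H_n \triangle H) \to 0$ for all $g \in Q$, then $H_n$ converges to $H$ in distribution.

A \emph{trace} on $Q$ is a conjugation invariant positive definite function $\varphi$ with $\varphi(1) = 1$. The traces form a compact convex set $\Tr(Q)$ under pointwise convergence. Extend $\varphi$ linearly to $\mathbb{C}[Q]$ and write $\|a\|_2 = \varphi(a^*a)^{1/2}$. This seminorm is invariant under left and right multiplication by $Q$. Let $\|a\|$ denote the supremum of the operator norms of $a$ in all unitary representations of $Q$. Then $|\varphi(ab)| \le \|a\|\,\|b\|_2$.

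The co-sofic invariant random subgroups form a closed convex set, and so do the approximable traces. Both classes are preserved by pulling back along a surjective homomorphism. Every trace on a finite group is approximable.

\subsection*{Averaging over an alternating group}
We use two classical facts about $\Alt(k)$ with $k \ge 6$. Its proper subgroups have index at least $k$, and its non-trivial irreducible representations have dimension at least $k-1$.

\begin{lemma}
\label{lem:averaging}
Let $K \le Q$ be isomorphic to $\Alt(k)$ with $k \ge 6$. Let $g \in Q$ be such that $gKg^{-1}$ centralizes $K$. Put
$$ e = \frac{1}{|K|}\sum_{x \in K} x, \qquad \theta = \frac{1}{|K|}\sum_{x \in K} [x,g]. $$
Then $\|(1-e)\theta\| \le \frac{1}{k-1}$. Moreover, every invariant random subgroup $H$ of $Q$ satisfies
\begin{equation}
\label{eq:contains K}
\PP(g \in H \text{ and } K \not\le H) \le \frac{1}{k-1} + \frac{1}{\sqrt{k}}.
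\end{equation}
\end{lemma}

\begin{proof}
The map $(x,x') \mapsto x \cdot gx'g^{-1}$ is a homomorphism from $K \times K$ to $Q$. It takes the average of $(x,1)$ to $e$ and the average of $(x,x^{-1})$ to $\theta$. So it suffices to bound the norm in each irreducible representation $\rho \otimes \rho'$ of $K \times K$. There $\theta^*\theta$ acts as
$$ \frac{1}{|K|^2}\sum_{x,t \in K} \rho(t) \otimes \rho'(xt^{-1}x^{-1}) = \frac{1}{|K|}\sum_{t \in K} \frac{\overline{\operatorname{tr}\rho'(t)}}{\dim \rho'}\, \rho(t) \otimes I .$$
By Schur orthogonality this equals $(\dim \rho)^{-2} I$ if $\rho \cong \rho'$, and is zero otherwise. As $1-e$ vanishes when $\rho$ is trivial, the first claim follows.

For a subgroup $H \le Q$, let $\delta \in \ell^2(Q/H)$ be the indicator of the trivial coset. We have $\|e\delta\|^2 = [K : K \cap H]^{-1}$. Hence if $K \not\le H$ then
$$ \frac{|\{x \in K : xgx^{-1} \in H\}|}{|K|} = \langle \theta g\delta,\delta\rangle \le \|(1-e)\theta\| + \|e\delta\| \le \frac{1}{k-1} + \frac{1}{\sqrt k}. $$
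The event $K \not\le H$ is invariant under conjugation by $K$. So integrating the left-hand side over this event gives the probability in \eqref{eq:contains K}.
\end{proof}

\subsection*{Perturbations of small support}
We return to the group $G$ of \S\ref{sec:groups}. The next estimate is the heart of the proof.

\begin{prop}
\label{prop:key}
Let $c \ge 1$ and $m \ge 6$. Suppose that $h \in L_n$ moves at least $6m + 36c$ points of $X_n$. Let $u$ be a product of $c$ commutators of elements of $G[W]$, where $W \subset X_n$ and $|W| \le 4c$. Then every invariant random subgroup $H$ of $G$ and every trace $\varphi$ on $G$ satisfy
\begin{align}
\PP(\text{exactly one of $h$ and $hu$ lies in $H$}) &\le \frac{2}{m-1} + \frac{2}{\sqrt m} + \frac{48c^2}{m}, \label{eq:key IRS}\\
|\varphi(hu) - \varphi(h)| &\le \frac{2}{m-1} + 8c\sqrt{\frac{12c}{m}}. \label{eq:key trace}
\end{align}
\end{prop}

\begin{proof}
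\emph{Step 1. The element $u$ is a short product of conjugates of an element of $S(X_n)$ with small support.}

Choose $W \subset W' \subset X_n$ with $|W'| = j = 3|W| \le 12c$. Let $z \in S(W')$ be induced by a product of disjoint $3$-cycles, each containing one point of $W$. Then $zW \cap W = \emptyset$, so $zG[W]z^{-1}$ centralizes $G[W]$. Hence $[x,y] = [[x,z],y]$ for all $x,y \in G[W]$. Expanding the right-hand side shows that
\begin{equation}
\label{eq:conjugates}
\text{$u$ is a product of $4c$ conjugates of $z^{\pm1}$ by elements of $G[W]$.}
\end{equation}

\vspace{5pt}
\emph{Step 2. The choice of an alternating subgroup.}

Taking alternate points along the cycles of $h$, we find a subset of $X_n$ which is disjoint from its image under $h$ and contains at least a third of the moved points. After removing $W'$ we are left with a set $E \subset X_n \setminus W'$ such that $|E| \ge 2m$ and $hE \cap E = \emptyset$. For any $D \subset E$ the group $K = S(D)$ centralizes $G[W]$. Both $h$ and $hu$ conjugate $K$ to $S(hD)$, which centralizes $K$. So Lemma \ref{lem:averaging} applies to $K$ with $g=h$ and with $g=hu$, whenever $|D| \ge 6$.

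The size of $D$ will be chosen by the following pigeonhole principle. If $(a_k)$ is a non-increasing sequence in $[0,1]$, then $\sum_{k=m}^{2m-1}(a_k - a_{k+j}) \le j$. Therefore
\begin{equation}
\label{eq:pigeonhole}
a_k - a_{k+j} \le \frac{12c}{m} \qquad \text{for some } m \le k < 2m .
\end{equation}

\vspace{5pt}
\emph{Step 3. Invariant random subgroups.}

The group $S(X_n)$ is transitive on the $k$-element subsets $D$ of $X_n$. So $a_k = \PP(S(D) \le H)$ depends only on $k = |D|$, and it is non-increasing. Take $k$ as in \eqref{eq:pigeonhole}, a subset $D \subset E$ of size $k$, and $K = S(D)$. Since $S(D \cup W')$ contains both $K$ and $z$,
$$ \PP(K \le H \text{ and } z \notin H) \le a_k - a_{k+j} \le \frac{12c}{m}. $$
As $G[W]$ centralizes $K$, the same bound holds for each of the conjugates in \eqref{eq:conjugates}. Thus
$$ \PP(K \le H \text{ and } u \notin H) \le \frac{48c^2}{m}. $$
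If exactly one of $h$ and $hu$ lies in $H$, then $u \notin H$. In that case either the last event occurs, or the event in \eqref{eq:contains K} occurs with $g = h$ or with $g = hu$. This proves \eqref{eq:key IRS}.

\vspace{5pt}
\emph{Step 4. Traces.}

For $D \subset X_n$ let $e_D \in \mathbb{C}[G]$ be the average of the elements of $S(D)$. These are projections which decrease as $D$ grows. So $a_k = \varphi(e_D)$ depends only on $k = |D|$ and is non-increasing. Take $k$ as in \eqref{eq:pigeonhole} and a subset $D \subset E$ of size $k$. Write $K = S(D)$, $e = e_D$ and $e' = e_{D \cup W'}$. Since $ze' = e'$ and $e - e'$ is a projection,
$$ \|(1-z)e\|_2 = \|(1-z)(e-e')\|_2 \le 2\sqrt{a_k - a_{k+j}} \le 2\sqrt{12c/m}. $$
The function $g \mapsto \|(1-g)e\|_2$ on $G$ is subadditive. It is invariant under inversion and under conjugation by $G[W]$. So \eqref{eq:conjugates} gives $\|(1-u)e\|_2 \le 8c\sqrt{12c/m}$.

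Let $\theta$ be as in Lemma \ref{lem:averaging} with $g = h$. As $K$ centralizes $u$, averaging over conjugation by $K$ yields
$$ \varphi\big(h(1-u)\big) = \varphi\big(\theta h(1-u)\big) = \varphi\big((1-e)\theta h(1-u)\big) + \varphi\big(\theta h(1-u)e\big). $$
In absolute value, the first term is at most $\frac{2}{k-1}$ and the second is at most $\|(1-u)e\|_2$. This proves \eqref{eq:key trace}.
\end{proof}

\begin{cor}
\label{cor:approximation}
Every invariant random subgroup of $G$ is co-sofic, and every trace on $G$ is approximable.
\end{cor}

\begin{proof}
Let $H$ be an invariant random subgroup and $\varphi$ a trace. Regard $r_n$ as a homomorphism from $G$ onto its finite subgroup $L_n$. Then $H_n = r_n^{-1}(H \cap L_n)$ is an invariant random subgroup of $G$ of finite index, and $\varphi \circ r_n$ is an approximable trace. It suffices to show that for each $g \in G$
$$ \PP(g \in H_n \triangle H) \to 0 \quad \text{and} \quad \varphi(r_n(g)) \to \varphi(g) \qquad \text{as } n \to \infty \text{ in } \cN. $$
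Note that $g \in H_n$ if and only if $r_n(g) \in H$. If $g \in L$ then $r_n(g) = g$ for large $n$, and there is nothing to prove. Otherwise put $h = r_n(g)$ and $u = h^{-1}g$. By Proposition \ref{prop:dichotomy}, the number of points of $X_n$ moved by $h$ tends to infinity. By Proposition \ref{prop:remainder}, the element $u$ satisfies the hypothesis of Proposition \ref{prop:key} with $c$ independent of $n$. So \eqref{eq:key IRS} and \eqref{eq:key trace} hold with $c$ fixed and $m \to \infty$.
\end{proof}

\section{From countable groups to perfect groups}
\label{sec:perfect}

The following proposition supplies the input for \S\ref{sec:groups}.

\begin{prop}
\label{prop:perfect}
Let $\Gamma$ be a countable residually finite group. There are finite groups $F_k$ and a finitely generated perfect subgroup $\Lambda \le \prod_k F_k$ such that $\Gamma$ embeds in $\Lambda \cdot \bigoplus_k F_k$. If $\Gamma$ is amenable then so is $\Lambda$.
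\end{prop}

The proof follows the wreath product method of \cite{NN}. Wilson \cite{Wilson} showed that countable residually finite groups embed in $2$-generated ones, and Kionke and Schesler \cite{KS2} embed finitely generated residually finite amenable groups in perfect ones. The point here is to retain amenability when $\Gamma$ is not finitely generated. We will check it using the next lemma.

\begin{lemma}
\label{lem:window}
Let $\Delta$ be an amenable group, $q_k : \Delta \to E_k$ homomorphisms to finite groups, and $V_k$ finite sets. Let $f_1,\ldots,f_r \in \prod_k E_k^{V_k}$. Suppose that there is a finite set $\Sigma \subset \Delta$ such that for all large $k$ and all $v \in V_k$, the values $f_1(k,v),\ldots,f_r(k,v)$ either commute pairwise or all lie in $q_k(\Sigma)$. Then $\langle f_1,\ldots,f_r\rangle$ is amenable.
\end{lemma}

\begin{proof}
Divide the coordinates $(k,v)$ into three classes: those with $k$ small, the remaining ones at which the values commute, and all the others. The projection of the group to the first class is finite, and its projection to the second is abelian. At each coordinate of the third class the tuple of values is the image of some $s = (s_1,\ldots,s_r) \in \Sigma^r$. So the projection to that class is a quotient of the subgroup of the finite power $\Delta^{\Sigma^r}$ generated by the $r$ elements $s \mapsto s_i$. The group embeds in the product of these three amenable groups.
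\end{proof}

In a wreath product $E \wr V = E^V \rtimes V$ with $V$ abelian, conjugation by $a \in V$ takes a function $f$ to its \emph{translate} $v \mapsto f(v-a)$.

\begin{proof}[Proof of Proposition \ref{prop:perfect}]
\emph{Step 1. There are finite groups $E_k$ and a countable group $\Delta \le \prod_k E_k$, amenable if $\Gamma$ is, such that $\Gamma$ embeds in $[\Delta,\Delta] \cdot \bigoplus_k E_k$.}

Enumerate $\Gamma$ as $\gamma_1,\gamma_2,\ldots$ and choose finite quotients $q_k : \Gamma \to \Gamma_k$ separating its elements. Put $m_k = k|\Gamma_k|$. Let $V_k = (\ZZ/2m_k\ZZ)^{k+1}$ with basis $e_0,\ldots,e_k$, and let $E_k = \Gamma_k \wr V_k$. Embed $\Gamma$ in $\prod_k E_k$ by letting the $k$-th coordinate of $\gamma$ be the function equal to $q_k(\gamma)$ on the line $\langle e_0\rangle$ and to $1$ elsewhere.

Define elements $t_i$ for $i \ge 0$, and $\alpha_i,\beta_i$ for $i \ge 1$, of $\prod_k E_k$ as follows. Their $k$-th coordinates are trivial for $k < i$. For $k \ge i$ the $k$-th coordinate of $t_i$ is $e_i \in V_k$, and those of $\alpha_i$ and $\beta_i$ are the functions
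$$ \alpha_i(xe_i + ye_0) = q_k(\gamma_i) \quad (0 \le x < m_k), \qquad \beta_i(m_ke_i + ye_0) = q_k(\gamma_i)^y, $$
where $y \in \ZZ/2m_k\ZZ$ is arbitrary and all other values are $1$. Let $\Delta$ be the group generated by all of these elements.

In a coordinate $k \ge i$, the commutator $[\alpha_i,t_i]$ equals $q_k(\gamma_i)$ on $\langle e_0\rangle$ and $q_k(\gamma_i)^{-1}$ on $m_ke_i + \langle e_0\rangle$. The commutator $[\beta_i,t_0]$ equals $q_k(\gamma_i)$ on the latter line. Both are trivial elsewhere. So $\gamma_i$ agrees with $[\alpha_i,t_i][\beta_i,t_0]$ in all but finitely many coordinates, as required.

Suppose that $\Gamma$ is amenable. The translates of the $\alpha_i$ and $\beta_i$ generate a normal subgroup of $\Delta$ with abelian quotient. So it suffices to show, for each $R$, that the translates of $\alpha_i$ and $\beta_i$ with $i \le R$, by integer vectors $\sum_{l=0}^R a_le_l$ with $|a_l| \le R$, generate an amenable group. Let $k > 2R$ and $v = \sum_l v_le_l \in V_k$. A translate with index $i$ takes values in $\langle q_k(\gamma_i)\rangle$. If it is non-trivial at $v$, then $v_l \in [-R,R]$ modulo $2m_k$ for all $l \ne 0,i$. Hence the values at $v$ commute, unless $v_l \in [-R,R]$ for all $l \ne 0$. In the latter case the translates of the $\beta_i$ are trivial at $v$, because $m_k > 2R$. So Lemma \ref{lem:window} applies with $\Sigma = \{1,\gamma_1,\ldots,\gamma_R\}$.

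\vspace{5pt}
\emph{Step 2. There are finite groups $E'_k \ge E_k$ and a $2$-generated group $\Lambda_0 \le \prod_k E'_k$, amenable if $\Delta$ is, such that $[\Delta,\Delta] \le [\Lambda_0,\Lambda_0] \cdot \bigoplus_k E'_k$.}

Enumerate $\Delta$ as $\delta_1,\delta_2,\ldots$ and let $q_k : \Delta \to E_k$ now denote the projections. Put $E'_k = E_k \wr (\ZZ/2^{k+2}\ZZ)$, and identify $E_k$ with the functions supported at $0$. Let $t \in \prod_k E'_k$ be the shift by $1$ in every coordinate. Let $f$ be the element whose $k$-th coordinate takes the value $q_k(\delta_i)$ at $2^i$ for $1 \le i \le k$, and is trivial elsewhere. Put $\Lambda_0 = \langle f,t\rangle$ and $f_i = t^{-2^i}ft^{2^i}$.

If $i \ne j$ and $k \ge i,j$, then the supports of the $k$-th coordinates of $f_i$ and $f_j$ meet at most at $0$, as in the proof of Proposition \ref{prop:generation}. So $[f_i,f_j]$ agrees with $[\delta_i,\delta_j]$ in all but finitely many coordinates. This gives the required inclusion.

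Suppose that $\Delta$ is amenable. It suffices to show, for each $R$, that the translates $t^jft^{-j}$ with $|j| \le R$ generate an amenable group. Let $2^k > 6R$. If two different translates are non-trivial at $(k,v)$, then $v \equiv 2^a + j \equiv 2^b + j'$ with $a,b \le k$ and $j \ne j'$. Then $0 < |2^a - 2^b| \le 2R$, so that $2^a \le 4R$ and $v \in [-5R,5R]$ modulo $2^{k+2}$. Hence Lemma \ref{lem:window} applies with $\Sigma = \{1\} \cup \{\delta_i : 2^i \le 6R\}$.

\vspace{5pt}
\emph{Step 3. Passing to a perfect group.}

Put $F_k = (E'_k)^5 \rtimes \Alt(5)$ and identify $E'_k$ with the first factor. Then $\Lambda_0^5 \rtimes \Alt(5)$ is a subgroup of $\prod_k F_k$, where $\Alt(5)$ is embedded diagonally. Let $\Lambda$ be the subgroup generated by $\Alt(5)$ and its conjugates by $f$ and by $t$. It is finitely generated and perfect, and it is amenable if $\Lambda_0$ is. It contains $(f,f^{-1},1,1,1)$ and $(t,1,t^{-1},1,1)$, whose commutator is $([f,t],1,1,1,1)$. Conjugating repeatedly by these two elements and their inverses shows that $\Lambda$ contains the normal closure of $[f,t]$ in $\Lambda_0$, which is $[\Lambda_0,\Lambda_0]$. Altogether
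$$ \Gamma \le [\Delta,\Delta] \cdot \bigoplus_k E_k \le [\Lambda_0,\Lambda_0]\cdot \bigoplus_k E'_k \le \Lambda \cdot \bigoplus_k F_k . \qedhere$$
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:IRS}]
Take $F_k$ and $\Lambda$ from Proposition \ref{prop:perfect}, and let $G$ be the associated residually finite group of \S\ref{sec:groups}. By Proposition \ref{prop:generation} it is $2$-generated and contains $\Gamma$. By Corollary \ref{cor:approximation} its invariant random subgroups are co-sofic and its traces are approximable. If $\Gamma$ is amenable then so is $\Lambda$, and hence so is $G$ by Proposition \ref{prop:amenable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1). B.H. Neumann's groups form a continuum of pairwise non-isomorphic $2$-generated residually finite amenable groups, see \cite[\S2]{LL}. For each such group $\Gamma'$, Theorems \ref{thm:IRS} and \ref{thm:criteria} embed $\Gamma \times \Gamma'$ in a $2$-generated amenable group with both stability properties. A countable group has only countably many finitely generated subgroups. So the resulting groups fall into continuum many isomorphism classes, which proves (4).

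Clearly (4) implies (2) and (3). For the remaining implications we recall why a finitely generated amenable group $Q$ with either stability property is residually finite. If $Q$ is permutation stable then the trivial subgroup is co-sofic, so every non-trivial element lies outside some finite index subgroup. If $Q$ is Hilbert--Schmidt stable then the indicator of the identity is an approximable trace, so finite-dimensional representations separate the elements of $Q$. Then $Q$ is residually finite by Mal'cev's theorem on finitely generated linear groups. The properties in (1) pass to subgroups, so each of (2) and (3) implies (1).
\end{proof}

\section{Solvable groups}
\label{sec:solvable}

The groups of Theorem \ref{thm:solvable} are diagonal products converging to $\ZZ \wr \ZZ$, in the spirit of \cite{BZ} and \cite{Bradford}. We first treat diagonal products with finitely many factors, and then pass to the limit by compactness.

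We use three known results. Finitely generated virtually metabelian groups are residually finite \cite{Hall59}. All invariant random subgroups of a polycyclic-by-finite group are co-sofic \cite{BLT}. All traces on a finitely generated virtually nilpotent group are approximable \cite{LV}.

\subsection*{Finitely many factors}
The proof of the next proposition adapts the approximation arguments of \cite[\S5]{LL} and \cite{LV}.

\begin{prop}
\label{prop:finite factors}
Let $P$ be a finitely generated virtually abelian group, and let $Q = \langle f,t\rangle \le (\ZZ \wr \ZZ) \times P$. Suppose that $f$ and $t$ project to the standard lamp and shift generators of $\ZZ \wr \ZZ$, and that the projection of $t$ to $P$ has finite order. Then all invariant random subgroups of $Q$ are co-sofic and all traces on $Q$ are approximable.
\end{prop}

\begin{proof}
Let $\deg : Q \to \ZZ$ be the homomorphism with $\deg f = 0$ and $\deg t = 1$. Its kernel $N$ is generated by the elements $f_j = t^jft^{-j}$. It suffices to treat extreme points of $\IRS(Q)$ and $\Tr(Q)$. An ergodic invariant random subgroup $H$ satisfies either $H \le N$ almost surely or $H \not\le N$ almost surely.

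\vspace{5pt}
\emph{Case 1. Invariant random subgroups contained in $N$, and traces vanishing outside $N$.}

Let $m$ range over the multiples of the order of the projection of $t$ to $P$. Consider the natural map $\pi_m : Q \to (\ZZ \wr \ZZ/m\ZZ) \times P$. Its image $Q_m$ is virtually abelian, and $\pi_m(t)^m = 1$. The subgroup $N_m = \langle f_0,\ldots,f_{m-1}\rangle$ is mapped isomorphically onto the normal subgroup $\pi_m(N)$ of $Q_m$. Let $J$ be uniformly distributed in $\{0,\ldots,m-1\}$. If $g \in \langle f_j : |j| \le R\rangle$, then $t^Jgt^{-J} \in N_m$ with probability at least $1 - 2R/m$. If $g \notin N$, then $\pi_m(g) \notin \pi_m(N)$ for large $m$.

Let $H \le N$ be an invariant random subgroup, taken independent of $J$. Then
$$ H_m = \pi_m\big(t^{-J}(H \cap N_m)t^J\big) $$
is an invariant random subgroup of $Q_m$, so $\pi_m^{-1}(H_m)$ is co-sofic. Whenever $t^Jgt^{-J} \in N_m$, the element $g$ lies in $\pi_m^{-1}(H_m)$ if and only if it lies in $t^{-J}Ht^J$. The latter subgroup has the same distribution as $H$. Hence $\pi_m^{-1}(H_m)$ converges to $H$ in distribution.

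Similarly, let $\varphi$ be a trace vanishing outside $N$. Transport $\varphi|_{N_m}$ to $\pi_m(N)$, average over conjugation by the powers of $\pi_m(t)$, and extend by zero. This gives a trace $\varphi_m$ on $Q_m$, which is approximable. The same two observations show that $\varphi_m \circ \pi_m \to \varphi$.

\vspace{5pt}
\emph{Case 2. Ergodic invariant random subgroups not contained in $N$.}

A subgroup $H \le Q$ containing an element of degree $d \ne 0$ is finitely generated. Indeed, its image in $\ZZ \wr \ZZ$ meets the base group in a submodule of the Noetherian $\ZZ[t^{\pm d}]$-module $\ZZ[t^{\pm1}]$, and $H \cap P$ is finitely generated. So there are only countably many such subgroups. The invariant random subgroup is therefore uniformly distributed on a finite conjugacy class, say that of $H_0$.

The normalizer $Q_0$ of $H_0$ has finite index in $Q$. So $Q_0/H_0$ is finitely generated and virtually metabelian, and hence residually finite. Thus $H_0$ is the intersection of a descending sequence of finite index normal subgroups $H_i$ of $Q_0$. Conjugating $H_i$ by a uniformly random element of a fixed transversal for $Q/Q_0$ gives the required approximation.

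\vspace{5pt}
\emph{Case 3. Extreme traces $\varphi$ with $\varphi(g) \ne 0$ for some $g$ of degree $d \ne 0$.}

Let $C$ be the kernel of the map $Q \to \ZZ \times P$ given by $\deg$ and the projection to $P$. It is an abelian normal subgroup, on which $Q$ acts through $\deg$. Let $\pi$ be the GNS representation of $\varphi$. As $\varphi$ is extreme, $\pi(Q)''$ is a factor. We denote its trace by $\varphi$ as well. Let $p$ be the spectral measure of $\pi|_C$ on the dual group $\widehat C$, and let $Y \subset \widehat C$ be the set of fixed points of $t^d$.

The complement of $Y$ is a countable disjoint union of Borel sets $E$ with $t^dE \cap E = \emptyset$. For each of them
$$\varphi\big(p(E)\pi(g)\big) = \varphi\big(p(E)\pi(g)p(E)\big) = 0.$$
As $\varphi(g) \ne 0$, it follows that $p(Y) \ne 0$. The set $Y$ is $Q$-invariant, so $p(Y)$ is central and must equal $1$. Therefore $\varphi$ factors through $Q/[t^d,C]$. The image of $C$ is centralized by a finite index subgroup of this quotient, and $Q/C$ is virtually abelian. So the quotient is virtually nilpotent, and $\varphi$ is approximable.
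\end{proof}

\subsection*{Passing to the limit}
Let $K = \langle x,y \mid xyx^{-1} = y^{-1}\rangle$ be the fundamental group of the Klein bottle. It is torsion-free, metabelian and virtually abelian. For $s \ge 1$ put $K_s = K \wr (\ZZ/3s\ZZ)$. Let $F$ be the free group on $f$ and $t$. Map $F$ to $\ZZ \wr \ZZ$ in the standard way. Map it to $K_s$ by sending $t$ to the shift, and $f$ to the function with value $x$ at $0$, value $y$ at $s$ and value $1$ elsewhere.

The words $w_j = [f,t^jft^{-j}]$ with $j \ge 1$ are defining relators for $\ZZ \wr \ZZ$. Comparing supports shows that
\begin{equation}
\label{eq:relators}
w_j = 1 \text{ in } K_s \text{ if } j < s \text{ or } 3s \mid j, \qquad w_s \ne 1 \text{ in } K_s .
\end{equation}
For a set $I$ of positive integers, let $Q_I = F/R_I$ be the image of $F$ in $(\ZZ \wr \ZZ) \times \prod_{s \in I} K_s$. This group is solvable of derived length at most three. It is torsion-free, since an element of finite order has degree zero and so lies in the product of the base groups.

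\begin{proof}[Proof of Theorem \ref{thm:solvable}]
Regard $\IRS(Q_I)$ and $\Tr(Q_I)$ as closed subsets of $\IRS(F)$ and $\Tr(F)$, and fix compatible metrics on these two compact spaces. Say that an invariant random subgroup of $F$ \emph{kills} a set $\Phi \subset F$ if it contains $\Phi$ almost surely, and that a trace kills $\Phi$ if it equals $1$ on $\Phi$. These are closed conditions, and $\IRS(Q_I)$ and $\Tr(Q_I)$ consist of the objects killing $R_I$.

By compactness, for each finite set $I$ and each $n$ there is a finite set $\Phi(I,n) \subset R_I$ with the following property: every invariant random subgroup or trace of $F$ killing $\Phi(I,n)$ is within distance $1/n$ of $\IRS(Q_I)$ or $\Tr(Q_I)$, respectively. The set $\Phi(I,n)$ lies in the normal closure of finitely many of the $w_j$. By \eqref{eq:relators} it maps trivially to $K_s$ for all large $s$. So we can choose $s_1 < s_2 < \cdots$ recursively such that
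\begin{itemize}
\item $3s_n$ divides $s_{n+1}$, and
\item $\Phi(I,n)$ maps trivially to $K_s$ whenever $I \subset \{s_1,\ldots,s_n\}$ and $s \ge s_{n+1}$.
\end{itemize}

Let $I$ be any subset of $\{s_1,s_2,\ldots\}$, and put $I_n = I \cap \{s_1,\ldots,s_n\}$. Then $\Phi(I_n,n) \subset R_I$. Hence every invariant random subgroup or trace of $Q_I$ is within distance $1/n$ of one pulled back from the quotient $Q_{I_n}$. Proposition \ref{prop:finite factors} applies to $Q_{I_n}$. Letting $n \to \infty$, we find that all invariant random subgroups of $Q_I$ are co-sofic and all of its traces are approximable. By Theorem \ref{thm:criteria}, the solvable group $Q_I$ has both stability properties.

By \eqref{eq:relators}, the word $w_{s_n}$ is non-trivial in $Q_I$ if and only if $s_n \in I$. So the normal subgroups $R_I$ are pairwise distinct. There are only countably many homomorphisms from $F$ to any given countable group, so the groups $Q_I$ fall into continuum many isomorphism classes. Only countably many of these classes are metabelian \cite{Hall54}, and the others have derived length exactly three.
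\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} N. Atar and A. Levit, \emph{Invariant random subgroups of the finitary special linear group over a finite field}, arXiv:2611.03960.

\bibitem{BLT} O. Becker, A. Lubotzky and A. Thom, \emph{Stability and invariant random subgroups}, Duke Math. J. \textbf{168} (2019), 2207--2234.

\bibitem{Bradford} H. Bradford, \emph{Groups with arbitrarily poor permutation stability}, arXiv:2604.14903.

\bibitem{BZ} J. Brieussel and T. Zheng, \emph{Speed of random walks, isoperimetry and compression of finitely generated groups}, Ann. of Math. \textbf{193} (2021), 1--105.

\bibitem{DLV} A. Dogon, A. Levit and I. Vigdorovich, \emph{Characters of diagonal products and Hilbert--Schmidt stability}, arXiv:2407.11608.

\bibitem{DM} A. Dudko and K. Medynets, \emph{On invariant random subgroups of block-diagonal limits of symmetric groups}, arXiv:1711.01653.

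\bibitem{HS} D. Hadwin and T. Shulman, \emph{Stability of group relations under small Hilbert--Schmidt perturbations}, J. Funct. Anal. \textbf{275} (2018), 761--792.

\bibitem{Hall54} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem{Hall59} P. Hall, \emph{On the finiteness of certain soluble groups}, Proc. London Math. Soc. (3) \textbf{9} (1959), 595--622.

\bibitem{JNS} K. Juschenko, V. Nekrashevych and M. de la Salle, \emph{Extensions of amenable groups by recurrent groupoids}, Invent. Math. \textbf{206} (2016), 837--867. Numbering as in arXiv:1305.2637.

\bibitem{KS} S. Kionke and E. Schesler, \emph{From telescopes to frames and simple groups}, arXiv:2304.09307.

\bibitem{KS2} S. Kionke and E. Schesler, \emph{Realizing residually finite groups as subgroups of branch groups}, arXiv:2212.07165.

\bibitem{LL} A. Levit and A. Lubotzky, \emph{Uncountably many permutation stable groups}, arXiv:1910.11722.

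\bibitem{LV} A. Levit and I. Vigdorovich, \emph{Characters of solvable groups, Hilbert--Schmidt stability and dense periodic measures}, Math. Ann. \textbf{389} (2024), arXiv:2206.02268.

\bibitem{Neu} B.H. Neumann, \emph{Some remarks on infinite groups}, J. London Math. Soc. \textbf{12} (1937), 120--127.

\bibitem{NN} B.H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959), 465--479.

\bibitem{TT} S. Thomas and R. Tucker-Drob, \emph{Invariant random subgroups of strictly diagonal limits of finite symmetric groups}, arXiv:1402.4837.

\bibitem{Wilson} J.S. Wilson, \emph{Embedding theorems for residually finite groups}, Math. Z. \textbf{174} (1980), 149--157.

\bibitem{Zheng} T. Zheng, \emph{On rigid stabilizers and invariant random subgroups of groups of homeomorphisms}, arXiv:1901.04428.

\end{thebibliography}

\end{document}
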